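\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\DeclareMathOperator{\tr}{tr}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bv}[1]{\|#1\|_{\mathrm{BV}}}
\newcommand{\oo}[1]{\mathopen{]}#1\mathclose{[}}
\newcommand{\oc}[1]{\mathopen{]}#1\mathclose{]}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[The Wegner estimate for random block operators]
{A short proof of the Wegner estimate for random block operators}
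\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kirsch, Metzger and M\"uller proved that the random block operators which
model dirty superconductors have a bounded density of states, provided one
block is strictly positive and its random entries have a density of bounded
variation. We give a short proof with a smaller constant. A constant shift of
the positive block increases the square of the operator, and the estimate
follows from this by the min-max principle and a telescoping sum. No
eigenvalue is differentiated. A supplementary argument extends the result to
bounded densities and, in terms of the modulus of continuity, to all
single-site distributions without atoms.
\end{abstract}

\maketitle

\section{Introduction}

In the mean-field theory of a disordered $s$-wave superconductor, the
quasi-particle energies are the spectral values of the Bogoliubov-de Gennes
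operator
\begin{equation}\label{block}
  \HH=\mat{H}{B}{B}{-H}.
\end{equation}
Here $H$ is an Anderson Hamiltonian on $\ell^2(\ZZ^d)$ with potential $V$, and
the pair potential $B$ acts as multiplication by a random function $b$. Each
random variable enters $\HH$ through a $2\times2$ matrix with eigenvalues
$\pm1$. The monotonicity behind Wegner's bound on the density of states
\cite{We81} is therefore lost.

The main result of Kirsch, Metzger and M\"uller \cite[Thm.~5.1]{KMM} is that
the density of states $\cD$ of $\HH$ is bounded nevertheless. If
$H\ge\lambda>0$, and if the potential has a piecewise continuous, compactly
supported single-site density $\phi_V$ of bounded variation, then
\begin{equation}\label{kmm}
  \cD(E)\le 2\,\frac{|E|+1}{\lambda}\,\bv{\phi_V}
\end{equation}
for almost every $E$. The corresponding statement holds for $b\ge\beta>0$.
Their proof smooths the eigenvalue counting function, differentiates the
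eigenvalues by analytic perturbation theory and the Feynman-Hellmann formula,
and approximates the density by step functions. Gebert and M\"uller
\cite[Thm.~2.1]{GM} follow the same route to a variant, not treated here, in
which both blocks are non-negative and both distributions are regular. Other
methods lead to different statements. Elgart, Shamis and Sodin \cite{ESS}
obtain H\"older continuity of the integrated density of states for block
operators at strong disorder. Elgart and Schmidt \cite{ES} need no positivity,
but assume a regular joint distribution of $V(j)$ and $b(j)$ and bound the
probability of finding eigenvalues in an interval. We know of no proof of
\eqref{kmm} other than the original one.

In this note we count the eigenvalues of $\HH^2$ instead of those of $\HH$. If
$H\ge\lambda$, then adding $t>0$ to every value of the potential raises
$\HH^2$ by at least $2\lambda t$ in the operator sense. Thus a shift of the
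energy can be traded for a shift of the random variables, and the latter
changes their distribution only a little.

The ingredients have predecessors. The expansion of the square that we use
serves in \cite[Prop.~2.10, Lemma~2.12]{KMM} to establish a spectral gap. Its
first-order term, evaluated in an eigenvector, gives \cite[Lemma~5.3]{KMM}.
The bound for rank-two perturbations is also used there. Shifting all random
variables by a finite amount and telescoping is a known device for monotone
models, see Stollmann \cite{St00} and \cite{HKNSV,NTTV}. For densities of
bounded variation in non-monotone models we refer to \cite{KV}. The
observation made here is that the operator inequality for the square can be
fed directly into the telescoping argument.

The note is arranged as follows. Section~\ref{sec:square} contains two
deterministic facts about $\HH^2$. Section~\ref{sec:ids} defines the model and
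recalls, with proof, the standard passage to infinite volume. In
Section~\ref{sec:wegner} we prove Theorem~\ref{main}, which contains
\cite[Thm.~5.1]{KMM}. Section~\ref{sec:cont} is not needed for this purpose.
It removes the hypothesis of bounded variation.

\section{The square of a block operator}\label{sec:square}

In this section $H$ and $B$ are arbitrary self-adjoint operators on
$\ell^2(\Lambda)$ for a finite set $\Lambda$, and $\HH$ is given by
\eqref{block}. For $s\in\RR$ let $n_s(H,B)$ be the number of eigenvalues of
$\HH^2$ in $\oc{-\infty,s}$, counted with multiplicity. By the min-max
principle,
\begin{equation}\label{minmax}
  n_s(H,B)=\max\big\{\dim W:\ \|\HH\Psi\|^2\le s\|\Psi\|^2
  \text{ for all }\Psi\in W\big\},
\end{equation}
where $W$ runs through the subspaces of $\ell^2(\Lambda)\oplus\ell^2(\Lambda)$.

\begin{lemma}\label{det}
Let $s\in\RR$ and $\kappa,t>0$.
\begin{enumerate}
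\item If $H\ge\kappa$, then $n_{s+2\kappa t}(H+t,B)\le n_s(H,B)$.\\
      If $B\ge\kappa$, then $n_{s+2\kappa t}(H,B+t)\le n_s(H,B)$.
\item Changing one diagonal entry of $H$ or of $B$ changes $n_s(H,B)$ by at
      most $2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Block multiplication gives
\begin{align*}
  \mat{H+t}{B}{B}{-H-t}^{2}&=\HH^2+2t\mat{H}{0}{0}{H}+t^2,\\
  \mat{H}{B+t}{B+t}{-H}^{2}&=\HH^2+2t\mat{B}{0}{0}{B}+t^2.
\end{align*}
Under the respective hypothesis the right-hand side is at least
$\HH^2+2\kappa t$. Now use \eqref{minmax}.

(ii) Changing the entry at $j\in\Lambda$ does not affect $\HH\Psi$ if both
components of $\Psi$ vanish at $j$. These vectors form a subspace of
codimension $2$. Intersecting with it lowers the dimension of any $W$ in
\eqref{minmax} by at most $2$.
\end{proof}

\section{Random block operators and their integrated density of states}
\label{sec:ids}

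We turn to the model of \cite{KMM}. Let $H_0:=-\Delta+U_0$ on $\ell^2(\ZZ^d)$,
where $\Delta$ is the discrete Laplacian and $U_0$ is a real periodic potential
with period $(p_1,\dots,p_d)$. Let $V(j)$ and $b(j)$, $j\in\ZZ^d$, be mutually
independent real random variables with compactly supported laws $\mu_V$ and
$\mu_b$, respectively. From now on $\HH$ is the operator \eqref{block} with
$H:=H_0+V$ and $B:=b$.

For positive integers $L$ we put
\[
  \Lambda_L:=\{j\in\ZZ^d: 0\le j_k<Lp_k\text{ for }k=1,\dots,d\}.
\]
We write $\HH_L$ for the block operator formed from the compressions of $H$
and $b$ to $\ell^2(\Lambda_L)$. Compression preserves lower bounds, and there
is a non-random $R$ such that $\|\HH_L\|\le\|\HH\|\le R$ almost surely. The
\emph{integrated density of states} is
\begin{equation}\label{ids}
  \cN(E):=\frac{1}{2|\Lambda_1|}\,
  \EE\tr\big[\chi_{\Lambda_1}\,\chi_{\oc{-\infty,E}}(\HH)\big],
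\end{equation}
where the indicator function $\chi_{\Lambda_1}$ acts on both components. Let
$\nu$ be the image of the probability measure $\dd\cN$ under $E\mapsto E^2$.
Its finite-volume analogue is
$\nu_L(I):=(2|\Lambda_L|)^{-1}\,\EE\tr\chi_I(\HH_L^2)$.

\begin{lemma}\label{limit}
For every open interval $I$ we have $\nu(I)\le\liminf_{L\to\infty}\nu_L(I)$.
\end{lemma}

\begin{proof}
By periodicity, the $m$th moment of $\nu$ equals
$(2|\Lambda_L|)^{-1}\,\EE\tr[\chi_{\Lambda_L}\HH^{2m}]$ for every $L$. The
diagonal entries of $\HH^{2m}$ and $\HH_L^{2m}$ are bounded by $R^{2m}$. They
agree at all sites farther than $2m$ from the complement of $\Lambda_L$, and
the remaining sites make up a fraction $O(1/L)$ of $\Lambda_L$. So the moments
of $\nu_L$ converge to those of $\nu$. Since all these measures live on
$[0,R^2]$, we have $\nu_L\to\nu$ weakly, which implies the claim.
\end{proof}

\section{Densities of bounded variation: the Wegner estimate}
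\label{sec:wegner}

We write $\bv{\phi}$ for the total variation of a function $\phi$ over the
whole real line.

\begin{theorem}\label{main}
Let $\kappa>0$ and suppose that one of the following holds:
\begin{itemize}
\item[\textup{(H)}] $H\ge\kappa$ almost surely, and $\mu_V$ has a density
  $\phi$ of bounded variation;
\item[\textup{(B)}] $b\ge\kappa$ almost surely, and $\mu_b$ has a density
  $\phi$ of bounded variation.
\end{itemize}
Then $\cN$ is Lipschitz continuous, and its bounded derivative $\cD$ satisfies
\begin{equation}\label{bound}
  \cD(E)+\cD(-E)\le\frac{|E|}{2\kappa}\,\bv{\phi}
\end{equation}
for Lebesgue-almost every $E\in\RR$.
\end{theorem}

\begin{remark}
Since $\cD\ge0$, the choices $\kappa=\lambda$ and $\kappa=\beta$ give
\eqref{kmm} and its counterpart for $b$. As in \cite{KMM}, no regularity is
required of the other single-site law.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{main}]
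Fix $L$ and real numbers $s<s'$, and set $t:=(s'-s)/(2\kappa)$ and
$m:=|\Lambda_L|$. Let $x=(x_1,\dots,x_m)$ list the values on $\Lambda_L$ of
$V$ in case (H), and of $b$ in case (B). We write $n_s(x)$ for the counting
function \eqref{minmax} of $\HH_L$, suppressing the other random variables. It
is a Borel function defined on all of $\RR^m$. Let $x^{(k)}$ arise from $x$ by
adding $t$ to the first $k$ coordinates, so that $x^{(0)}=x$.

By Lemma~\ref{det}\,(i) we have $n_s(x)\ge n_{s'}(x^{(m)})$ almost surely.
Hence
\begin{equation}\label{telescope}
  \tr\chi_{\oc{s,s'}}(\HH_L^2)=n_{s'}(x)-n_s(x)
  \le\sum_{k=1}^{m}\big[n_{s'}(x^{(k-1)})-n_{s'}(x^{(k)})\big].
\end{equation}
If all random variables except $x_k$ are held fixed, the $k$th term has the
form $F(x_k)-F(x_k+t)$. By Lemma~\ref{det}\,(ii), any two values of $F$ differ
by at most $2$. We integrate over $x_k$ first, using independence and
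Lemma~\ref{shift} below. This bounds the expectation of each term by
$t\bv{\phi}$, and we obtain the Wegner estimate
\begin{equation}\label{wegner}
  \nu_L\big(\oc{s,s'}\big)\le C\,(s'-s),\qquad
  C:=\frac{\bv{\phi}}{4\kappa}.
\end{equation}

By Lemma~\ref{limit}, $\nu(I)\le C|I|$ for all open intervals $I$, and hence
for all intervals. For $0\le E<E'$ this yields
\[
  \big[\cN(E')-\cN(E)\big]+\big[\cN(-E)-\cN(-E')\big]
  \le\nu\big([E^2,E'^2]\big)\le C\,(E'^2-E^2).
\]
Both brackets are non-negative, and $\dd\cN$ is supported in $[-R,R]$. Thus
$\cN$ is Lipschitz continuous. Dividing by $E'-E$ and letting $E'\downarrow E$
gives \eqref{bound}.
\end{proof}

It remains to carry out the integration over one variable. The following is a
finite-difference counterpart of \cite[Lemma~5.4]{KMM}.

\begin{lemma}\label{shift}
Let $\phi$ be a probability density of bounded variation, and let
$F:\RR\to\RR$ be a Borel function with $\sup F-\inf F\le2$. Then, for $t>0$,
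\[
  \int_\RR\big[F(v)-F(v+t)\big]\,\phi(v)\,\dd v\le t\,\bv{\phi}.
\]
\end{lemma}

\begin{proof}
After subtracting a constant we may assume $|F|\le1$. The left-hand side equals
$\int_\RR F(v)\,[\phi(v)-\phi(v-t)]\,\dd v$ and is therefore at most
\[
  \int_0^t\sum_{k\in\ZZ}\big|\phi(v+kt)-\phi(v+kt-t)\big|\,\dd v
  \le t\,\bv{\phi}. \qedhere
\]
\end{proof}

\section{Distributions without atoms: the modulus of continuity}
\label{sec:cont}

So far we have used only that the function $F$ has a small range. In fact it
also has at most two jumps, and this makes bounded variation unnecessary. For
a probability measure $\mu$ on $\RR$ we set
$Q(t):=\sup_{y\in\RR}\mu([y,y+t])$.

\begin{theorem}\label{general}
Let $\kappa>0$. Suppose that $H\ge\kappa$ almost surely and $\mu:=\mu_V$ has
no atoms, or that $b\ge\kappa$ almost surely and $\mu:=\mu_b$ has no atoms.
Then, for $0\le E<E'$,
\begin{equation}\label{modulus}
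  \cN(E')-\cN(E)=\cN(-E)-\cN(-E')
  \le\frac12\,Q\Big(\frac{E'^2-E^2}{2\kappa}\Big).
\end{equation}
In particular, if $\mu$ has a bounded density $\phi$, then $\cN$ is Lipschitz
continuous and, for almost every $E\in\RR$,
\begin{equation}\label{sup}
  \cD(E)\le\frac{|E|}{2\kappa}\,\|\phi\|_\infty .
\end{equation}
\end{theorem}

\begin{remarks}
(i) Since $\|\phi\|_\infty\le\frac12\bv{\phi}$, the bound \eqref{sup} implies
\eqref{bound}.

(ii) The proofs work for every bounded, self-adjoint, periodic $H_0$ of finite
range, and in this class the constants cannot be lowered. Indeed, take $H_0=0$,
a constant pair potential $b=\beta$, and $\mu_V$ uniform on
$[\kappa,\kappa+1]$. Then $\cD(E)=|E|/(2\sqrt{E^2-\beta^2})$ on the spectrum,
so that \eqref{bound} and \eqref{sup} become equalities in the limit at the
inner band edges.
\end{remarks}

We shall use the particle-hole symmetry \cite[Lemma~2.3]{KMM}, which is checked
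by multiplying out: every operator of the form \eqref{block} obeys
\begin{equation}\label{ph}
  J\,\HH\,J^*=-\HH,\qquad J:=\mat{0}{1}{-1}{0}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{general}]
We take the expectation of \eqref{telescope} as before, but apply
Lemma~\ref{jumps} below in place of Lemma~\ref{shift}. Together with
Lemma~\ref{limit} this gives
$\nu(\oo{s,s'})\le Q\big((s'-s)/(2\kappa)\big)$ for all $s<s'$. As $Q(t)\to0$
for $t\downarrow0$, neither $\nu$ nor $\dd\cN$ has atoms. The unitary $J$
commutes with $\chi_{\Lambda_1}$, so $\dd\cN$ is even by \eqref{ph}. Hence both
differences in \eqref{modulus} equal $\frac12\nu(\oo{E^2,E'^2})$, which proves
\eqref{modulus}. The last assertion follows from $Q(t)\le t\|\phi\|_\infty$.
\end{proof}

The remaining lemma rests on the fact that the characteristic polynomial has
bounded degree in each random variable. The same fact is exploited, in a
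different way, in \cite{ESS}.

\begin{lemma}\label{jumps}
In the setting of Section~\ref{sec:square}, let $\HH(v)$ be the operator
obtained by setting one fixed diagonal entry of $H$, or of $B$, equal to
$v\in\RR$. Let $F_s(v)$ be its counting function \eqref{minmax}. If $\mu$ has
no atoms, then for all $s\in\RR$ and $t>0$,
\[
  \int_\RR\big[F_s(v)-F_s(v+t)\big]\,\dd\mu(v)\le2\,Q(t).
\]
\end{lemma}

\begin{proof}
For $s<0$ we have $F_s=0$, so let $s\ge0$. Since $F_s(v)$ is bounded and
right-continuous in $s$, dominated convergence allows us to assume that $s$ is
not one of the finitely many eigenvalues of $\HH(0)^2$. Put
$q(v):=\det(\HH(v)-\sqrt{s})$. By \eqref{ph}, $s$ is an eigenvalue of
$\HH(v)^2$ if and only if $q(v)=0$. The variable $v$ occurs in only two matrix
entries, so $q$ is a polynomial of degree at most $2$, and $q(0)\ne0$. Choose
$v_1<v_2$ such that $\{v_1,v_2\}$ contains all real zeros of $q$.

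By continuity of the eigenvalues, $F_s$ takes constant values $c_0,c_1,c_2$,
from left to right, on the three components of $\RR\setminus\{v_1,v_2\}$.
Therefore
\[
  F_s(v)-F_s(v+t)=\sum_{i=1}^2(c_{i-1}-c_i)\,\chi_{\oo{v_i-t,\,v_i}}(v)
\]
for all but finitely many $v$. The integral in question is thus at most
$Q(t)\sum_{i=1}^2\max\{c_{i-1}-c_i,0\}$. This sum is one of the numbers $0$,
$c_0-c_1$, $c_1-c_2$ and $c_0-c_2$, none of which exceeds $2$ by
Lemma~\ref{det}\,(ii).
\end{proof}

\end{document}
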